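# Bertrand networks of degree three: PPAD-hard to approximate, PSPACE-hard to solve exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajiaghayi and Shin proved that computing a constant-error equilibrium of a Bertrand network is PPAD-complete on bipartite graphs of maximum degree five. We lower the degree to three, which is optimal. We then show that exact equilibria are PSPACE-hard to compute, and that the problem is PSPACE-complete when the error is given in binary. This holds on bipartite graphs of maximum degree three with a single captive seller. We also construct networks in which every exact equilibrium has exponentially many support intervals, answering the first open question of Hajiaghayi and Shin.

## 1. Introduction

A *Bertrand network* is a simple graph on $n$ sellers with captive masses $\alpha_i\ge0$ and edge masses $\beta_{ij}>0$. All masses are rational and given in binary. Each seller posts one price in $[0,1]$. Seller $i$ always sells to its captive mass. The mass on an edge buys from the cheaper endpoint, with ties split equally.

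A seller is *captive* if $\alpha_i>0$. Its *markets* are its edges and, if $\alpha_i>0$, its captive market. Their total mass is $M_i$, which we assume is positive.

For independent random prices $P_i$, let $\pi_i(p)$ be the expected revenue of $i$ at price $p$, and let $v_i=\sup_p\pi_i(p)$. The profile is an *$\varepsilon$-equilibrium* if $\mathbb E\,\pi_i(P_i)\ge v_i-\varepsilon M_i$ for all $i$. It is *exact* if $\varepsilon=0$.

### Previous results

Babaioff, Lucier and Nisan [BLN] introduced the model and proved that exact equilibria exist. They gave a polynomial-time algorithm for trees with one captive seller and asked about general graphs. To our knowledge, the best results on that question are the following theorems of Hajiaghayi and Shin [HS, Theorems 1.1–1.4].

1. For some constant $\varepsilon_0>0$, computing an $\varepsilon_0$-equilibrium is PPAD-complete on bipartite graphs of maximum degree **five**. Only leaves are captive, and the masses come from a fixed finite set of integers. The instances have linearly many captive sellers.
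2. With bounded degree and boundedly many captive sellers, an $\varepsilon$-equilibrium can be found in time $2^{2^{O(\varepsilon^{-2})}}\cdot\mathrm{poly}$.
3. Every equilibrium revenue vector is realized by an equilibrium whose distribution functions are affine in $1/p$ on each of at most $2^n$ intervals. This yields a doubly exponential exact algorithm.
4. On complete graphs, realizing a **prescribed** revenue vector can require $\Omega(2^{n/4})$ intervals.

They ask whether every network has *some* equilibrium of polynomial size.

### New results

**Theorem 1 (the degree threshold).**

(a) For some constant $\varepsilon_0>0$, computing an $\varepsilon_0$-equilibrium is PPAD-complete on bipartite networks of maximum degree **three** in which only leaves are captive and all masses come from a fixed finite set of integers.

(b) For some constant $c>0$, computing a $(c/\log^2 n)$-equilibrium is PPAD-complete on bipartite networks of maximum degree three with **one** captive seller.

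(c) At maximum degree two, an $\varepsilon$-equilibrium can be found in time $2^{O(1/\varepsilon)}\cdot\mathrm{poly}$.

Part (a) keeps every restriction in the main theorem of [HS], and (c) shows that its degree bound is optimal unless PPAD = FP. Part (b) explains the double exponential in their approximation scheme: a running time of $2^{2^{o(\varepsilon^{-1/2})}}\cdot\mathrm{poly}$ would put PPAD in subexponential time.

**Theorem 2 (high precision).** The following promise problem is PSPACE-complete. Given a network, a seller $z$, and a rational $\varepsilon>0$ in binary, decide whether $z$ earns at least $0.74M_z$ in every $\varepsilon$-equilibrium, or at most $0.67M_z$ in every $\varepsilon$-equilibrium.

Hardness holds on bipartite networks of maximum degree three with one captive seller. On every network, an $\varepsilon$-equilibrium can be output using polynomial working space.

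In particular, it is PSPACE-hard to output a number within $0.03M_z$ of the revenue of $z$ in *some* exact equilibrium, even though the algorithm may choose the equilibrium.

**Theorem 3 (all equilibria can be large).** For every $k\ge1$, one can construct in $\mathrm{poly}(k)$ time a bipartite network with a designated seller whose support has at least $2^{k-1}$ connected components in **every** exact equilibrium. The network can be chosen to have either

(a) $3k+O(1)$ sellers, or

(b) $O(k)$ sellers, maximum degree three, and one captive seller.

This answers the question of [HS] negatively. It also raises their lower bound from $\Omega(2^{n/4})$ to $\Omega(2^{n/3})$.

We do not compute a numerical value for $\varepsilon_0$, and we do not claim that the exact problem lies in PSPACE.

### Method and credit

The main tool is a gate of two or three sellers that computes on entire price distributions. Such gates implement linear combinations, pointwise minima and running minima.

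The reciprocal-price coordinate comes from [BLN]. Two-price menus enforced by heavy gadgets come from [HS]. A one-sensor gate is related to the contests with non-monotone payoffs studied by Siegel [Si]. We also use repeated folding as in [Te], and computation on exponentially long bit vectors in the spirit of [PS].

## 2. Preliminaries

Write $Z_i(p)=\Pr[P_i>p]$. Say that $i$ *uses* $p$ if $p$ lies in the closed support of $P_i$.

A *$\delta$-profile* is a profile with no atoms in $(0,1]$ in which $\pi_i(p)\ge v_i-\delta M_i$ whenever $i$ uses $p$. In such a profile,
$$\pi_i(p)=p\Big(\alpha_i+\sum_j\beta_{ij}Z_j(p)\Big).$$
We call the factor in parentheses the *demand* of $i$. It is nonincreasing in $p$.

The first lemma adapts the usual passage to well-supported equilibria [DGP].

**Lemma 4.** Let $0<\delta<1$ and $\varepsilon=\delta^2/25$. Every $\varepsilon$-equilibrium $(P_i)$ can be coupled with a $\delta$-profile $(\tilde P_i)$ so that $\Pr[|P_i-\tilde P_i|>\delta]\le\delta$ for each $i$.

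*Proof.* Multiply each price by an independent uniform factor in $[1-\xi,1]$. This removes all atoms in $(0,1]$. It increases no $v_i$, because opponents' prices only fall.

As $\xi\to0$, expected revenues converge to the original ones by dominated convergence. Indeed, strict comparisons are eventually preserved, and a tie at a positive price is broken each way with probability $1/2$. Fix $\xi\le\delta$ for which the new profile is a $2\varepsilon$-equilibrium.

Put $s=\sqrt{2\varepsilon}$. The new $\pi_i$ are continuous, so $G_i=\{p:\pi_i(p)\ge v_i-sM_i\}$ is closed. It has probability at least $1-s$ by Markov's inequality. Condition each price on $G_i$. This changes each distribution by at most $s$ in total variation, and hence each $\pi_i$ by at most $sM_i$ uniformly. Since $3s\le\delta$, the lemma follows. ∎

The second lemma lets us place captive markets freely and relocate them afterwards.

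**Lemma 5.** Let $\mathcal N$ be a bipartite network on $n$ sellers, each with at most three markets, and with at least one captive seller. Let $\delta\in(0,1)$ be rational. In polynomial time one can construct a bipartite network $\mathcal N'$ of maximum degree three, on the old sellers and $O(n)$ new ones, in either of two forms:

(a) only leaves are captive, and $\kappa=\delta/3$;

(b) exactly one seller is captive, and $\kappa=\delta/(2\lceil\log_2n\rceil+7)$.

In every $\kappa$-profile of $\mathcal N'$, the new sellers use only prices at least $1-\delta$, and the old sellers form a $\delta$-profile of $\mathcal N$.

*Proof.* Replace the captive market of each captive seller $i$ by an edge of mass $\alpha_i$ to a new parent.

In (a), each parent is a *top seller*. In (b), join the parents by a balanced binary tree and put one top seller above its root. Where bipartiteness requires it, insert an extra seller directly above a parent.

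The *upper market* of a new seller is its parent edge or, for a top seller, a captive market. Working upwards, give each upper market $1/\kappa$ times the total mass of that seller's other markets. Counting top sellers as depth one, new sellers have depth at most $D$, where $D=1$ in (a) and $D=\lceil\log_2n\rceil+3$ in (b). In both cases $(2D+1)\kappa=\delta$.

Suppose a new seller surely wins its upper market at price $q$. Then its value is at least $q(1-\kappa)M$, so it uses only prices at least $q-2\kappa$. By induction on depth, all new sellers use only prices at least $q_*=1-2D\kappa$.

Fix an old seller $i$, and let primes refer to $\mathcal N'$. We have $\pi_i(p)\ge\pi_i'(p)$ and $\pi_i'(q_*p)\ge q_*\pi_i(p)$ for all $p$. Thus every used price satisfies
$$\pi_i(p)\ge v_i'-\kappa M_i\ge q_*v_i-\kappa M_i\ge v_i-\delta M_i.\qquad∎$$

## 3. Gates

A *curve* is a continuous nonincreasing function $Y:[0,1]\to[0,1]$ equal to $1$ on $[0,1/2]$. Seller $i$ *tracks $Y$ with error $e$* if
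$$Z_i(p)\le Y(p)+e\quad\text{and}\quad Z_i(p-e)\ge Y(p)-e\qquad(0\le p\le1).$$

A *gate* consists of an *output* seller $O$ and one or two *sensors*.

- Each sensor shares an edge of mass $1$ with $O$.
- If there is one sensor, $O$ has captive mass $0$ or $1$. If there are two, it has captive mass $0$.
- The total mass of all other edges at $O$ is its *load*.
- The remaining markets of a sensor $S$ are a captive mass $\alpha_S\ge0$ and edges to *input* sellers $i$, each with a prescribed curve $Y_i$.

Define
$$D_S=\alpha_S+\sum_i\beta_{Si}Y_i,\qquad u_S=\max\Big\{\frac{M_S}2,\ \max_p\,pD_S(p)\Big\},\qquad h_S(p)=\frac{u_S}p-D_S(p).$$
The gate is *admissible* if $O$ is captive, or if $u_S=\max_p pD_S(p)$ for each sensor. Its *output curve* is
$$Y(p)=\min\Big\{1,\ \min_S\inf_{0<q\le p}h_S(q)\Big\}.$$
This is a curve, since $h_S\ge0$ everywhere and $h_S\ge1$ on $(0,1/2]$.

**Lemma 6 (gate lemma).** Consider an admissible gate with load at most $\delta$ and $M_S\le m$ for each sensor. In any $\delta$-profile in which the inputs track their curves with error $e\ge\delta$, the output tracks $Y$ with error $E=40me$.

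*Proof.* We may assume $E\le1$, since otherwise the claim is trivial. Then $\delta\le e\le me\le1/40$ and $M_O\le2+\delta\le3$. For all $p$,
$$\pi_S(p)\le p\big(Z_O(p)+D_S(p)\big)+me,\tag{1}$$
$$v_S\ge p\big(Z_O(p)+D_S(p)\big)-2me.\tag{2}$$
Inequality (1) is immediate from tracking. Inequality (2) follows by pricing at $p-e$, and is trivial if $p<e$.

*Step 1: $v_S\ge u_S-4me$.* If $u_S=\max_p pD_S(p)$, use (2). Otherwise $u_S=M_S/2$ and $O$ is captive. Then $v_O\ge1$, so $O$ uses only prices at least $1/(2+\delta)-\delta\ge1/2-2e$. Apply (2) at $p=1/2-2e$, where $Z_O+D_S=M_S$.

*Step 2: $v_S\le u_S+6me$.* Suppose not. Then every price $p$ used by $S$ earns more than $u_S+5me$. Since $u_S\ge M_S/2$, this gives $p>1/2+5e$. By (1), it also gives $Z_O(p)>0$. Hence $p<\bar p$, where $\bar p$ is the highest price used by $O$.

At $\bar p$, therefore, $O$ surely loses its edge to $S$, and its demand is some $d\le1+\delta$. At price $1/2+5e$ its demand is at least $1+d$. Moving there gains at least
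$$(\tfrac12+5e)(1+d)-d\ge5e-\delta/2>3\delta,$$
a contradiction.

*Step 3: the upper tracking bound.* By (2) and Step 2, $Z_O(q)\le h_S(q)+16me$ for $q\ge1/2$. For $q<1/2$ the same bound is trivial. Since $Z_O$ is nonincreasing, $Z_O\le Y+16me$.

*Step 4: the lower tracking bound.* By Step 1, every price used by a sensor $S$ earns at least $u_S-5me$. A price $q\le1/4$ earns at most
$$M_S/4\le u_S-1/4\le u_S-10me.$$
So sensors use only prices above $1/4$, and consequently $v_O\ge1/4$.

Suppose $Z_O(p-E)<Y(p)-E$ for some $p$. Then $O$ uses a price at most $p-E$. Let $p_0$ be the largest such price. For every sensor $S$ and every $q\in[p_0,p]$ with $q>1/4$,
$$Z_O(q)\le Z_O(p_0)=Z_O(p-E)<h_S(q)-E.$$
By (1), $\pi_S(q)\le u_S-E/4+me=u_S-9me$. Hence no sensor uses a price in $[p_0,p]$.

Moving from $p_0$ to $p$ therefore costs $O$ at most $\delta$ in demand, all of it from the load. Its demand at $p_0$ is at least $\pi_O(p_0)\ge1/4-3\delta\ge7/40$. The move gains at least $7E/40-\delta\ge6\delta$, a contradiction. ∎

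A *gate system* is a list of admissible gates in which each input is the output of an earlier gate, and its prescribed curve is that gate's output curve. Its graph is bipartite, with the sensors on one side.

**Corollary 7.** Given a gate system and a rational $e\in(0,1)$, one can rescale its gates and compute $\delta\in(0,e]$ in polynomial time so that, in every $\delta$-profile, every output tracks its curve with error $e$. This remains true if the last output is joined to an arbitrary network by one edge of mass $1$.

*Proof.* Let there be $N$ gates, and let the integer $m$ bound all sensor masses. Put
$$\delta=e(40m)^{-N},\qquad w_j=(2Nm/\delta)^{N+1-j}.$$
In gate $j$, multiply all markets of the sensors, and the captive market of the output, by $w_j$. The load of output $j$ is then at most $2Nm\,w_{j+1}=\delta w_j$. The $\delta$-profile condition is invariant under scaling. By Lemma 6 and induction, output $j$ has error at most $(40m)^j\delta\le e$. ∎

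We will also transfer tracking back through Lemma 4. Suppose $\tilde P_i$ tracks, with error $e\ge\delta$, a $\Lambda$-Lipschitz curve $Y$ with $Y(1)=0$. Then the original price satisfies
$$Y(p)-2(\Lambda+1)e\le\Pr[P_i>p]\le\Pr[P_i\ge p]\le Y(p)+2(\Lambda+1)e.\tag{3}$$
To see this, extend $Y$ by constants outside $[0,1]$. The coupling gives the lower bound $Y(p+2e)-2e$ and the upper bound $Y(p-e)+2e$.

## 4. Computing with distributions

We now write curves in the coordinate $t=1/p-1$, restricted to $t\in[0,1]$. In this coordinate they are nondecreasing, and a gate's output curve is
$$\min\Big\{1,\ \min_S\min_{t\le t'\le1}h_S(t')\Big\}.$$

A *signal* is a Lipschitz function $f$ on $[0,1]$ with $f(0)=f(1)=0$. An output seller *carries* $f$ if its curve is $t+f(t)$.

A *program* is a sequence of signals. Each has one of the following forms, where $f,g$ are earlier signals and $a>1$ and $c$ are rational:

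- $T_a(t)=\min(1,at)-t$;
- $cf$, $f+g$, or $\min(f,g)$;
- $\Gamma f(t)=\min_{t\le t'\le1}\big(t'+f(t')\big)-t$, allowed when $t+f(t)\ge0$ on $[0,1]$.

Programs can thus also form maxima, absolute values, and $f^+=\max(f,0)$. The signal $T_a$ has a single kink, at $1/a$. Hence every piecewise affine signal with rational breakpoints and values is a rational combination of such signals.

**Proposition 8.** Consider a program of $L$ steps whose last signal $f$ has $t+f(t)$ nondecreasing. In polynomial time one can construct a system of $O(L)$ gates whose last output carries $f$. Every seller has at most three markets, and the last output has one.

*Proof.* A *standard sensor* has inputs carrying signals $f_i$, on edges of mass $\gamma_i>0$, and has captive mass $1+\sum_i\gamma_i$. We allow it to have no inputs. Direct substitution gives
$$\frac{M_S}{2}(1+t)-D_S=t-\sum_i\gamma_if_i(t).\tag{4}$$
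Suppose the right side is nonnegative. Then $\max_p pD_S(p)=M_S/2$, attained at $p=1$. So the sensor meets the admissibility condition, and $h_S$ is given by (4).

We use four constructions. Outputs are not captive unless stated.

*(i) Source.* Take one sensor with captive mass $a$ and no inputs. Then $u_S=a$ and $h_S=at$, so the output carries $T_a$.

*(ii) Scaling and running minimum.* Take one standard sensor with one input, carrying $f$, on an edge of mass $\gamma$. If $t-\gamma f\ge0$, the output carries $\Gamma(-\gamma f)$. This equals $-\gamma f$ when $t-\gamma f$ is nondecreasing.

One or two such gates therefore turn $f$ into $cf$ whenever $cf$ is $1$-Lipschitz. For $c=0$, use a standard sensor with no inputs. The output has room for two more edges, so $c=1$ provides fan-out.

*(iii) Minimum.* Let $f,g$ be $1$-Lipschitz. Take two standard sensors, reading $-f$ and $-g$ respectively on edges of mass $1$. The output carries $\min(f,g)$ and has room for one more edge.

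*(iv) Average.* Let $f,g$ be $\frac12$-Lipschitz. The first gate has a captive output and one non-captive sensor, which reads $f$ and $g$ on edges of mass $1/4$. Here $M_S=3/2$, $u_S=3/4$, and
$$h_S=(3+t-f-g)/4.$$
This function is nondecreasing and equals $1$ at $t=1$, so it is the output curve.

The second gate has one non-captive sensor, which reads this curve on an edge of mass $2$. Now $M_S=3$ and
$$\tfrac32(1+t)-D_S=t+(f+g)/2\ge0,$$
with equality at $t=0$. So this gate is admissible, and its output carries $(f+g)/2$.

To compile the program, choose a rational $\lambda>0$ such that $\lambda g$ is $\frac12$-Lipschitz for every signal $g$ in it. Polynomially many bits suffice: starting from $1$, each step multiplies a common Lipschitz bound by at most $\max(2,|c|,a)$.

We build a carrier of $\lambda g$ for each signal $g$ in turn. Sources, multiples, sums and minima use (i)–(iv), with rescaling by (ii). For $\Gamma g$, form $-\lambda g$, apply (ii) with $\gamma=1/\lambda$, and rescale by $\lambda$. At the end, form $-\lambda f$ and apply (ii) with $\gamma=1/\lambda$. Earlier signals are used at most $2L$ times in total, so fan-out costs $O(L)$ gates. ∎

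## 5. PPAD-hardness at degree three

### A two-price menu from one edge

**Lemma 9.** Fix rationals $1/2<a<b<1$, $\theta$, $W>0$, and $0<\sigma<(b-a)/2$. There are $\delta>0$ and a fixed bipartite gadget, with at most three markets per seller and attached to a seller $i$ by one edge, with the following property.

Suppose the other markets of $i$ have total mass at most $W$, and let $\rho(p)$ be its revenue from them. In every $\delta$-profile:

1. Seller $i$ uses only *low* prices, within $\sigma$ of $a$, and *high* prices, within $\sigma$ of $b$.
2. If $\rho(p^+)-\rho(p^-)>\theta+\sigma$ for all high $p^+$ and low $p^-$, then $i$ uses only high prices. If this difference is always less than $\theta-\sigma$, then $i$ uses only low prices.

*Proof.* For a large integer $U$, define a curve $Y$ as follows. It equals $1$ for $p\le a$, equals $(a-\theta/U)/b$ for $p\in[(a+b)/2,b]$, and vanishes at $p=1$. On the two remaining intervals it is affine in $t$.

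The function $R(p)=pY(p)$ is piecewise affine in $p$. For large $U$, its only local maxima are
$$R(a)=a,\qquad R(b)=a-\theta/U,$$
and its slopes are bounded away from zero uniformly in $U$. We can therefore fix $U$ so that $UR(p)\le Ua-W-1$ at every price that is neither low nor high.

Choose a rational $e>0$ with $(4U+W)e\le\sigma$. Proposition 8 and Corollary 7 give a gadget whose output tracks $Y$ with error $e$, and a number $\delta\le e$. Multiply its masses by $U$ and attach it to $i$ by an edge of mass $U$.

This edge pays $i$ at most $UR(p)+Ue$ at any price $p$. For $q\in\{a,b\}$, it pays at least $UR(q)-2Ue$ at price $q-e$. So every price $p$ used by $i$ satisfies
$$UR(p)+\rho(p)\ge UR(q)+\rho(q-e)-\sigma\qquad(q\in\{a,b\}).$$
Taking $q=a$ proves claim 1. If $p$ is low, taking $q=b$ gives $\rho(b-e)-\rho(p)\le\theta+\sigma$. If $p$ is high, taking $q=a$ gives $\rho(p)-\rho(a-e)\ge\theta-\sigma$. This proves claim 2. ∎

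### Wires and junctions

The network consists of sellers called *junctions*, connected by directed *wires*. A junction is not captive. It has one or two incoming wires and at most three wires in total.

A wire from junction $u$ to junction $v$, with threshold $\tau\in\{1/3,1/2,2/3\}$, is a path with the following edge masses:
$$u\ \overset{1}{\text{———}}\ A\ \overset{20000}{\text{———}}\ B\ \overset{1000}{\text{———}}\ C\ \overset{200}{\text{———}}\ v.$$
Attach a gadget from Lemma 9 to each of $A,B,C$, with $W=21000$, $\sigma=10^{-7}$, and these parameters:

| Seller | $a$ | $b$ | $\theta$ |
|---|---|---|---|
| $A$ | $0.65$ | $0.95$ | $-0.65(20000+\tau)$ |
| $B$ | $0.7$ | $0.9$ | $2000$ |
| $C$ | $0.6$ | $0.8$ | $-200$ |

Both prices of $B$ lie strictly between those of $A$. Thus $A$ does not feel the choice made by $B$, and a light input edge can control a heavy output edge.

Fix a constant $\delta\le\sigma$ that works for all these gadgets, and consider any $\delta$-profile.

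**Junctions.** Let $\bar x$ be the probability of a high price, averaged over the $C$-sellers of a junction's incoming wires. Let $r(p)$ be the junction's revenue from those wires, per unit mass. Its outgoing edges have total mass at most $2$. Comparing with the prices $0.6-\sigma$ and $0.8-\sigma$ shows that every used price satisfies
$$r(p)\ge\max\{0.6,\ 0.8\bar x\}-0.011.$$

If $p\le0.6+\sigma$, then $r(p)\le p$ gives $p\ge0.589$ and $\bar x<1$. If $p>0.6+\sigma$, then $r(p)>0$ gives $p\le0.8+\sigma$, while $r(p)\le p\bar x$ gives $\bar x>1/2$ and $p\ge0.778$.

Hence a junction $v$ uses only prices in $[0.58,0.61]\cup[0.77,0.81]$. Writing $x_v=Z_v(0.7)$, we obtain
$$\bar x=1\ \Rightarrow\ x_v=1,\qquad\bar x\le\tfrac12\ \Rightarrow\ x_v=0.\tag{5}$$

**Wires.** Let $x_A,x_B$ be the probabilities that $A,B$ price high. The differences $\rho(p^+)-\rho(p^-)$ in Lemma 9 are:

- for $A$, within $0.01$ of $-0.65(20000+x_u)$;
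- for $B$, within $1001$ of $4000x_A$;
- for $C$, within $201$ of $800x_B-600$.

For $B$ and $C$, the error bound includes the entire outgoing edge. Applying Lemma 9 to $A$, $B$ and $C$ in order gives
$$x_u\le\tau-0.1\ \Rightarrow\ C\text{ is surely high},\qquad x_u\ge\tau+0.1\ \Rightarrow\ C\text{ is surely low}.\tag{6}$$

### Proof of hardness in Theorem 1(a) and (b)

An instance of Pure-Circuit is a set of nodes, each the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ that satisfy all gates:

- **NOR** has inputs $u,v$ and output $w$. If both inputs are $0$, then $w=1$. If either is $1$, then $w=0$.
- **PURIFY** has input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If $u\in\{0,1\}$, both outputs equal $u$.

This problem is PPAD-complete [DFHM, Theorem 2.1]. We may assume that each node is an input at most once. Indeed, a tree of PURIFY gates copies Boolean values, and no constraint has a hypothesis that an input is $\bot$.

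Create a junction for every node. For a NOR gate, add wires from $u$ and $v$ to $w$, with threshold $1/2$. For a PURIFY gate, add a junction $j$ and a wire from $u$ to $j$ with threshold $1/2$. Then add wires from $j$ to $v$ and $w$, with thresholds $1/3$ and $2/3$.

Every seller has at most three markets. The graph is bipartite, because wires have length four and each bipartite gadget is attached by a single edge.

Apply Lemma 5, and take any $(\kappa^2/25)$-equilibrium of the resulting network. For each node $v$, estimate $\Pr[P_v>0.7]$ to within $0.01$. Assign $0$ if the estimate is at most $0.1$, assign $1$ if it is at least $0.9$, and assign $\bot$ otherwise.

Lemmas 4 and 5 give a $\delta$-profile in which each $x_v$ is within $0.02$ of its estimate. So the value $0$ implies $x_v\le0.12$, and the value $1$ implies $x_v\ge0.88$. Conversely, $x_v\in\{0,1\}$ is decoded as that bit.

By (5) and (6), all NOR gates are satisfied, and each PURIFY gate copies a Boolean input. Finally, any $x_j$ is at distance at least $1/6$ from one of $1/3$ and $2/3$. So at least one output of each PURIFY gate is Boolean.

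With Lemma 5(a), $\kappa$ is constant and the masses come from a fixed finite set of rationals. Clearing denominators proves hardness in (a). With Lemma 5(b), $\kappa=\Omega(1/\log n)$, which proves hardness in (b). ∎

## 6. PSPACE-hardness

Let $J=[1/4,3/4]$. Let $\zeta$ and $\psi$ be the signals that equal $t-1/2$ and $1$, respectively, on $J$, and are affine on each side of $J$. They are $1$-Lipschitz and $4$-Lipschitz.

Say that a program *computes* a function on $J$ if one of its signals restricts to that function. Using $\zeta$ and $\psi$, programs compute all rational affine functions.

They also compute running minima within $J$. Given a signal $g$, choose $\mu>0$ so that $\mu g$ is $1$-Lipschitz. The function $t-\zeta+\mu g$ increases on each side of $J$, and on $J$ it equals $1/2+\mu g\ge0$. Therefore
$$\frac{\Gamma(\mu g-\zeta)(t)+\zeta(t)}{\mu}=\min_{t\le t'\le3/4}g(t')\qquad(t\in J).$$
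The new signal is $(3/\mu)$-Lipschitz. This operation thus only triples the Lipschitz bound, and polynomially many uses keep bit lengths polynomial. Running maxima follow by negation.

We reduce from the PSPACE-complete problem [SM] of evaluating a quantified Boolean formula
$$Q_{k-1}x_{k-1}\cdots Q_0x_0\ \varphi.$$
Identify assignments with integers in $X=\{0,\dots,2^k-1\}$, where $x_j$ is the bit of weight $2^j$. Use the coordinate $y=2^{k+2}(t-1/2)$, which maps $J$ onto $[-2^k,2^k]$. Encode a set $A$ of integers by
$$\chi_A(y)=\big(1-8\operatorname{dist}(y,A)\big)^+,\qquad\chi_\varnothing=0.$$
Then $\chi_{A\cap B}=\min(\chi_A,\chi_B)$, and $\chi_{B\setminus A}=\chi_B-\chi_A$ when $A\subseteq B$.

**The truth table.** For $|c|\le2^k$, we have $\operatorname{dist}(y-c,2^{k+2}\mathbb Z)=|y-c|$. Moreover,
$$\operatorname{dist}(w,2^j\mathbb Z)=\min(d,\,2^j-d),\qquad\text{where }d=\operatorname{dist}(w,2^{j+1}\mathbb Z).$$
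So $O(k)$ steps compute $\operatorname{dist}(y-c,2^j\mathbb Z)$ for all $0\le j\le k$.

Let $X_j=X\cap2^j\mathbb Z$, and for $j<k$ let $B_j=\{x\in X:x_j=1\}$ and $c_j=(3\cdot2^j-1)/2$. Then
$$\chi_{X_j}=\min\big\{\chi_{2^j\mathbb Z},\ (1+8y)^+,\ (1+8(2^k-1-y))^+\big\},$$
$$\chi_{B_j}=\min\big\{\chi_X,\ 4\big(2^{j-1}-\operatorname{dist}(y-c_j,2^{j+1}\mathbb Z)\big)^+\big\}.$$
The second identity holds because, at an integer, the distance is at most $2^{j-1}-1/2$ if bit $j$ is one, and at least $2^{j-1}+1/2$ otherwise. Intersections and complements now compute $\chi_{A_0}$, where $A_0$ is the set of assignments satisfying $\varphi$.

**Quantifiers.** Let $A_j\subseteq X_j$ encode the assignments to $x_j,\dots,x_{k-1}$ that satisfy $Q_{j-1}x_{j-1}\cdots Q_0x_0\,\varphi$. Suppose $Q_j$ is existential. Then $x\in X_{j+1}$ lies in $A_{j+1}$ exactly when $x$ or $x+2^j$ lies in $A_j$.

Put $\ell=3\cdot2^{j-1}$. One running maximum computes
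$$H(y)=\max_{y\le y'\le2^k}\Big(\chi_{A_j}(y')-\frac{y'-y}{\ell}\Big)\ \ge 0.$$
We claim that $\chi_{A_{j+1}}=\min(4H,\chi_{X_{j+1}})$. It suffices to consider $|y-x|\le1/8$ with $x\in X_{j+1}$.

- If $x\in A_j$, then $H(y)\ge\chi_{A_j}(y)=\chi_{X_{j+1}}(y)$.
- If $x+2^j\in A_j$, then $H(y)\ge1-(2^j+1/8)/\ell\ge1/4$.
- Otherwise, any $y'\ge y$ with $\chi_{A_j}(y')>0$ has $y'-y\ge2^{j+1}-1/4\ge\ell$. Hence $H(y)=0$.

This proves the claim. For a universal quantifier, complement within $X_j$, apply the existential step, and complement within $X_{j+1}$.

Let $\omega\in\{0,1\}$ be the truth value of the formula. The set $A_k$ is $\{0\}$ if $\omega=1$ and is empty otherwise. A last running maximum gives a signal $g$ equal to $\omega$ for all $t\in[1/4,1/2]$. The whole program has polynomial size.

**Reading the answer.** Let $b$ be the signal that vanishes outside $[1/4,1/2]$, has $b(1/3)=1/3$, and is affine in between. Since $\min(g^+,b)=\omega b$, the program can output $T_2+\omega b$. The associated curve is
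$$Y=\min(1,2t)+\omega b(t).$$
It is nondecreasing in $t$ and $24$-Lipschitz in $p$. Checking its breakpoints shows that $\max_p pY$ is $2/3$ if $\omega=0$ and $3/4$ if $\omega=1$.

Apply Proposition 8 and Corollary 7 with $e=10^{-5}$. Attach a non-captive leaf $z$ to the last output by an edge of mass $1$. Apply Lemma 5(b), and put $\varepsilon=\kappa^2/25$. All of this takes polynomial time.

By (3), in every $\varepsilon$-equilibrium, $v_z$ is within $0.0005$ of $\max_p pY$. The revenue of $z$ is within $\varepsilon$ of $v_z$. It is therefore at most $0.67$ if the formula is false, and at least $0.74$ if it is true. This proves the hardness in Theorem 2. ∎

## 7. Proof of Theorem 3

Define signals
$$f_0=\zeta,\qquad f_{j+1}=2^{-j-3}\psi-|f_j|.$$
They are all $2$-Lipschitz, since $1+4\sum_{j\ge0}2^{-j-3}=2$. By induction, $f_j$ restricted to $J$ is a zigzag of $2^j$ pieces of slope $\pm1$, each running between $-2^{-j-2}$ and $2^{-j-2}$.

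Let $G_j$ be a gate with two standard sensors, one with $h=t-f_j/4$ and the other with no inputs, so that $h=t$. Its output carries $-f_j^+/4$.

For (a), use a constant number of gates to obtain carriers of $\zeta/4$ and $\psi/4$. Since $-|f|=f-2f^+$,
$$\frac{f_j}4=\frac\zeta4+\Big(\sum_{i<j}2^{-i-3}\Big)\frac\psi4+2\sum_{i<j}\Big(-\frac{f_i^+}4\Big).$$
All coefficients are nonnegative. By (4), the first sensor of $G_j$ can therefore read the two initial carriers and the outputs of $G_0,\dots,G_{j-1}$ directly. The system ending with $G_k$ has $3k+O(1)$ sellers. Scale it by Corollary 7.

For (b), obtain a carrier of $f_k/4$ from Proposition 8, using $O(k)$ gates, and append $G_k$. Apply Corollary 7 and then Lemma 5(b).

In either network, let $S$ and $S'$ be the first and second sensors of $G_k$, and let $O$ be its output. The curve of $O$ is $Y=t-f_k^+/4$, and its only markets are its edges to $S$ and $S'$. Put $r=2^{-k-3}$ and $\eta=r/32$.

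Take $e=2^{-Ck}$ in Corollary 7, for a sufficiently large constant $C$. By (3), every exact equilibrium satisfies, for $t\in J$,
$$|Z_O-Y|\le\eta,\qquad\Big|\pi_S-u_S+\frac{p(-f_k)^+}4\Big|\le\eta,\qquad\Big|\pi_{S'}-u_{S'}+\frac{pf_k^+}4\Big|\le\eta.\tag{7}$$
Here revenues are measured in the units of gate $G_k$ before scaling. We used $p(Y+D_S)=u_S-p(h_S-Y)$, and the same identity for $S'$. The curves involved have bounded Lipschitz constants, and the sensors have mass $O(k)$. In case (b), Lemmas 4 and 5 show that a replaced captive market is won with probability at least $1-e$ at these prices, which are at most $4/5$.

The set $\{t\in(1/4,3/4):|f_k(t)|>r\}$ consists of $2^k+1$ open intervals, each of length at least $r$. They are alternately *positive* and *negative*, according to the sign of $f_k$.

Evaluating (7) at a zero of $f_k$ gives $v_S\ge u_S-\eta$. On a negative interval,
$$\pi_S\le u_S-r/8+\eta<v_S.$$
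So $S$ has no probability mass there. Likewise, $S'$ has none on a positive interval.

On each positive interval, $Y$ varies by at least $r/2>2\eta$, so $O$ has positive mass there. Suppose $S$ had none. Then the demand of $O$ would be constant on this open interval, and its revenue there would be either zero or strictly increasing in price. But $v_O>0$, because the sensors earn positive revenue and hence post positive prices almost surely. So no price in the interval would be a best response for $O$, a contradiction.

Thus the support of $S$ meets every positive interval and misses every negative interval. It has at least $2^{k-1}$ components. ∎

## 8. Upper bounds

We use the discretization of [HS], repeated here for completeness. Let $K=\lceil5/\varepsilon\rceil$, and restrict prices to multiples of $1/K$. A Nash equilibrium of this finite game is a $(1/K)$-equilibrium of the original game, because rounding an off-grid deviation down loses no demand.

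The finite game is a polymatrix game, and finding an exact equilibrium of a polymatrix game is in PPAD [EY]. This gives membership in Theorem 1(a) and (b).

Now round every distribution function down to a multiple of $1/K$. Each $\pi_i$ changes by at most $M_i/K$ uniformly, which adds at most $2M_i/K$ to the regret of $i$. The function $\pi_i$ has total variation at most $2M_i$, so rounding the distribution of $i$ itself adds at most another $2M_i/K$. Hence there is an $\varepsilon$-equilibrium in which all prices and all probabilities are multiples of $1/K$. Call such profiles *discrete*.

**Proof of Theorem 1(c).** Each seller has $\binom{2K}{K}\le4^K$ discrete strategies. On a path or cycle, each equilibrium condition involves at most three consecutive sellers. Dynamic programming over pairs of consecutive strategies, as in [KLS], finds a discrete $\varepsilon$-equilibrium in time $2^{O(K)}\cdot\mathrm{poly}$. On a cycle, we first enumerate the strategies of two adjacent sellers. ∎

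**Proof of the upper bound in Theorem 2.** In a discrete profile,
$$v_i=\max_{p\in\{0,1/K,\dots,1\}}p\Big(\alpha_i+\sum_j\beta_{ij}\Pr[P_j\ge p]\Big).$$
Scan the grid in increasing order, guessing each seller's probability at the current price. Store only the current price and, for each seller, its remaining probability, its accumulated revenue, and the running maximum in this formula. These numbers have bit length polynomial in the input length and $\log K$. At the end, check that all probability has been assigned and that the equilibrium inequalities hold.

This is a nondeterministic polynomial-space computation. Adding the test that $z$ earns at least $0.7M_z$ decides the promise problem, which is therefore in PSPACE by Savitch's theorem [Sa].

To output an equilibrium, repeatedly choose the first guess from which acceptance remains possible. Each such choice also takes polynomial space. ∎
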